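\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{corr}[thmm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Optimal bounds in local symplectic algebra]{Optimal bounds in the local symplectic algebra of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Domitrz proved that the algebraic restrictions of closed $2$-forms to the germ of an analytic curve form a finite dimensional space. We prove that for a curve with multiplicity $m$, delta invariant $\delta$ and $r$ branches the dimension is at most $(m+2)\delta/2-r+1$, and we find all curves for which equality holds. We also give bounds in terms of a plane projection and of the embedding dimension. Quasi-homogeneity is not assumed. As an application we obtain an optimal bound for the symplectic multiplicity of a parameterized curve in terms of its semigroup.
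\end{abstract}

\maketitle

\section{Introduction}

We study the size of the space that carries the symplectic invariants of a singular curve. V. I. Arnold \cite{Ar} found that the singularity $A_{2k}$, placed in a symplectic space, splits into $2k+1$ symplectic orbits. W. Domitrz, S. Janeczko and M. Zhitomirskii \cite{DJZ2} explained this by means of algebraic restrictions. Two $p$-forms have the same {\bf algebraic restriction} to a curve $C$ when they differ by $\alpha+d\beta$, where the coefficients of $\alpha$ and $\beta$ vanish on $C$. For a quasi-homogeneous curve the algebraic restriction of the symplectic form, taken up to diffeomorphisms, is a complete symplectic invariant.

Let $\cZ(C)$ be the space of algebraic restrictions of closed $2$-forms to $C$. The following theorem was conjectured in \cite{DJZ2}.

\begin{thmm}[Domitrz \cite{D}]\label{old}
For every germ $C$ of a real or complex analytic curve, $\dim\cZ(C)<\infty$.
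\end{thmm}

No estimate of the dimension is given in \cite{D}. It was computed for the semigroups $(3,4,5)$, $(3,5,7)$, $(3,7,8)$ in \cite{D} and for $(4,5,6,7)$, $(4,5,6)$, $(4,5,7)$ in \cite{LDW}. The difficulty of expressing it through the semigroup is pointed out in \cite{D}.

If $C$ is not quasi-homogeneous, there is a further symplectic invariant. It lies in the second cohomology of the complex $\mathcal A_0^\bullet$ of forms with zero algebraic restriction \cite{DJZ2}. We treat both invariants at once by means of the space
$$\cH(C)=\Omega^1_C/d\mathcal O_C,\qquad h(C)=\dim\cH(C),$$
of algebraic restrictions of $1$-forms modulo exact ones. It satisfies $h(C)=\dim\cZ(C)+\dim H^2(\mathcal A_0^\bullet)$.

The number $h(C)$ is known for special classes of curves. For a complete intersection it is the Milnor number \cite{G}, which equals $2\delta-r+1$ \cite{BG}. For almost complete intersections and for curves in the linkage class of a complete intersection, formulas of E. Kunz and of J. Herzog and R. Waldi show that it exceeds the Milnor number by the length of the torsion of the conormal module (see \cite[Theorems 1$'$ and 12]{B}). O. Zariski \cite{Z} bounded the length of the torsion of $\Omega^1_C$ by $2\delta$ for plane branches. For general curves, the work on this torsion surveyed in \cite{B} is concerned mainly with lower bounds. We know of no earlier optimal upper bound for $\dim\cZ(C)$ or $h(C)$ that is valid for all curves.

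In this paper a {\bf curve} is the germ of a reduced complex analytic curve. The upper bounds for $\dim\cZ(C)$ carry over to real curves and smooth forms (Remark \ref{real}). For positive integers $k,m_1,\dots,m_r$ let $C(k;m_1,\dots,m_r)$ be the curve with the local ring
$$\C\{x\}+x^k\prod_{i=1}^r\C\{t_i\},\qquad x=(t_1^{m_1},\dots,t_r^{m_r}).$$
It has $r$ branches, multiplicity $m=\sum m_i$ and delta invariant $k(m-1)$. For $r=1$ it is the monomial curve with the semigroup $(m,km+1,\dots,km+m-1)$. Our main result is the following.

\begin{thmm}\label{main}
Let $C$ be a singular curve with multiplicity $m$, delta invariant $\delta$ and $r$ branches. Then
\begin{equation}\label{bound}
\dim\cZ(C)\le h(C)\le\frac{(m+2)\,\delta}{2}-r+1 .
\end{equation}
The following conditions are equivalent:
\begin{enumerate}
\item $\dim\cZ(C)$ is equal to the right hand side of \eqref{bound};
\item $h(C)$ is equal to the right hand side of \eqref{bound};
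\item $C$ is isomorphic to one of the curves $C(k;m_1,\dots,m_r)$.
\end{enumerate}
\end{thmm}

Thus for every $m\ge2$ and every $r\le m$ the bound is attained for infinitely many $\delta$.

\begin{corr}\label{delta}
For every singular curve,
$$\dim\cZ(C)\le h(C)\le\frac{\delta(\delta+3)}2-r+1.$$
Each of the two numbers attains this bound exactly for the curves $C(1;m_1,\dots,m_r)$.
\end{corr}

Inequality \eqref{bound} comes from two statements about plane projections.

\begin{thmm}\label{proj}
Let $C$ be a curve, and let $C'$ be its image under a finite, generically one-to-one holomorphic map to $(\C^2,0)$. Then
\begin{equation}\label{proj1}
h(C)\le\delta(C)+\delta(C')-r+1 .
\end{equation}
If the map is given by a generic linear form $x$ and a linear form $y$ that is generic for this $x$, then
\begin{equation}\label{proj2}
\delta(C')\le\tfrac12\mult(C)\,\delta(C).
\end{equation}
\end{thmm}

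The torsion of $\Omega^1_C$ embeds in $\cH(C)$, so \eqref{proj1} extends Zariski's inequality to all curves. An upper bound for the delta invariant of a generic projection was given by J. Elias \cite{E}. We quote it from memory, and do not use it: $\delta(C')\le(m-1)\delta-\binom{m-1}2$. Inequality \eqref{proj2} lowers this by $(m-2)(\delta-m+1)/2$.

When the multiplicity is large compared with the dimension of the ambient space, the next estimate is better than \eqref{bound}.

\begin{thmm}\label{emb}
If a singular curve $C$ has embedding dimension $e$, then
$$h(C)\le e\,\delta+\frac{(e-2)(m-r)}2-r+1\le\frac{3e-2}{2}\,\delta .$$
\end{thmm}

We do not claim that Theorem \ref{emb} is optimal. The curves $C(k;e)$ have embedding dimension $e$. They show that the least constant $c_e$ for which $h\le c_e\delta$ in embedding dimension $e$ is at least $(e+2)/2$. For $e\ge3$ we do not know its exact value.

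Sections \ref{rel} and \ref{sheets} express $h(C)$ through the differences of functions on the sheets of $C$ over a line. Theorems \ref{proj}, \ref{main} and \ref{emb} are proved in Sections \ref{pf-proj}, \ref{pf-main} and \ref{pf-emb}. The proofs do not use Theorem \ref{old}. In Section \ref{sympl} we apply the results to parameterized curves in a symplectic space.

\section{Algebraic restrictions and relative differentials}\label{rel}

In this section we reduce the problem to the length of a module of relative differentials.

Let $C\subset(\C^N,0)$ be a curve with ideal $I$ and local ring $(R,\fm)$. Let $\Lambda^p$ be the module of germs of holomorphic $p$-forms on $(\C^N,0)$. The forms with zero algebraic restriction to $C$ make up the submodule
$$\mathcal A_0^p=I\Lambda^p+d(I\Lambda^{p-1})=I\Lambda^p+dI\wedge\Lambda^{p-1}.$$
So the algebraic restrictions are the K\"ahler forms $\Omega^p_C=\Lambda^p/\mathcal A^p_0$, and they depend only on $R$. By the Poincar\'e lemma $\cZ(C)=d\Omega^1_C$. Hence
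$$d:\cH(C)\to\cZ(C)$$
is onto, and its kernel is $H^1(\Omega_C^\bullet)\cong H^2(\mathcal A_0^\bullet)$.

Fix positive integers $m_1,\dots,m_r$ and put
$$m=\sum_i m_i,\qquad \bar R=\prod_{i=1}^r\C\{t_i\},\qquad x=(t_1^{m_1},\dots,t_r^{m_r}),\qquad A=\C\{x\}.$$

\begin{defn}
An {\bf order} is an $A$-subalgebra $R\subset\bar R$ of finite codimension $\delta(R)$. We write $\ell(R)=\dim_\C\Omega_{R/A}$.
\end{defn}

An order is a free $A$-module of rank $m$. It becomes a product of separable field extensions over the fraction field of $A$, so $\ell(R)$ is finite.

Suppose that a function $x\in\fm$ vanishes identically on no branch of $C$. Then the local ring of $C$ is an order, for suitable $m_i$ and parameters $t_i$ on the normalization. We have $\mult(C)=\dim\bar R/\fm\bar R\le m$, with equality if and only if $\fm\subset x\bar R$. In that case $x$ is called {\bf transversal}. A generic linear form is transversal. Conversely, every order is a product of local rings of curves, and each factor is an order for a subset of the indices $1,\dots,r$.

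The next lemma is a form of R. Berger's length formula \cite[Lemma 1]{B}.

\begin{lem}\label{h-l}
If an order $R$ is the local ring of a curve $C$, then $h(C)=\ell(R)-m+1$.
\end{lem}

\begin{proof}
Since $R$ is finite over $A$, we have $\Omega_{R/A}=\Omega^1_C/R\,dx$. Let $\pi$ be the pullback from $\Omega^1_C$ to $\bar\Omega=\prod\C\{t_i\}dt_i$. It is injective on $R\,dx$ and on $dR$. Moreover
$$\dim\bar\Omega/\pi(R\,dx)=\delta+m-r,\qquad \dim\bar\Omega/\pi(dR)=\delta-r+1 .$$
The second equality holds because $d:\bar R\to\bar\Omega$ is onto with kernel $\C^r$, and $R\cap\C^r=\C$.

It follows that $\pi$ has finite dimensional cokernel. Its kernel embeds in $\Omega_{R/A}$, so it is finite dimensional too. For a subspace $V$ on which $\pi$ is injective,
$$\dim\Omega^1_C/V=\dim\bar\Omega/\pi(V)+\dim\ker\pi-\dim\operatorname{coker}\pi .$$
Apply this to $V=R\,dx$ and to $V=dR$, and subtract.
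\end{proof}

We also need a case of the relative Poincar\'e lemma \cite{DJZ1}.

\begin{lem}\label{qh}
Suppose that $E(I)\subset I$ for a vector field $E=\sum\lambda_iz_i\,\partial/\partial z_i$ with positive rational weights. Then $\dim\cZ(C)=h(C)$.
\end{lem}

\begin{proof}
Both $i_E$ and $\mathcal L_E$ preserve $\mathcal A_0^\bullet$. The operator $\mathcal L_E$ multiplies each monomial $1$-form by a number not less than $\min\lambda_i$, so it maps $\Lambda^1$ onto itself. Hence it induces a surjective, and therefore bijective, endomorphism of the finite dimensional space $\cH(C)$. If $d\alpha\in\mathcal A_0^2$, then $\mathcal L_E\alpha=i_Ed\alpha+d\,i_E\alpha$ is zero in $\cH(C)$, and so is $\alpha$.
\end{proof}

\begin{rem}\label{real}
Let $C$ be the germ of a real analytic curve. For real analytic forms, the spaces $\cZ(C)$ and $\cH(C)$ are real forms of the corresponding spaces of the complexification of $C$. So our upper bounds hold, with $m,\delta,r,e$ taken for the complexification.

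The bounds for $\dim\cZ(C)$ also hold for $C^\infty$ forms. Indeed, $x^{\ell(R)}\Omega^1_C\subset R\,dx$ gives $x^{2\ell(R)}\Omega^2_C=0$. Hence for large $j$ every monomial $2$-form with a coefficient of degree $j$ lies in $I\Lambda^2+dI\wedge\Lambda^1$. A smooth closed $2$-form therefore has the same algebraic restriction as its Taylor polynomial of degree $j$, which is closed and analytic.
\end{rem}

\section{Sheets of a curve}\label{sheets}

In this section we compute $\ell(R)$ as the index of a module of functions of two sheets.

Let $M$ be a common multiple of the $m_i$. Regard $B=\C\{s\}$ as an $A$-algebra by $x=s^M$, and let $v$ be its valuation normalized by $v(x)=1$.

\begin{defn}
A {\bf sheet} on the $i$-th branch is a homomorphism $\bar R\to B$ of the form $f\mapsto f_i(\zeta s^{M/m_i})$, where $\zeta^{m_i}=1$. These sheets form a set $X_i$ with $m_i$ elements, and $X=\bigsqcup X_i$. The value of a sheet $p$ on $f$ is written $f(p)$.
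\end{defn}

For a $B$-module $Q$ of finite length put $|Q|=\frac1M\dim_\C Q$. If $P'\subset P$ are free $B$-modules of the same finite rank $n$, the {\bf index} $[P:P']=|P/P'|$ is the valuation of the determinant of the inclusion. It is additive in chains and in exact sequences. Passing to the second exterior powers multiplies it by $n-1$, and passing to the second symmetric powers multiplies it by $n+1$.

For an order $R$ put $L=R\otimes_AB$. Evaluation on the sheets embeds $L$ in the ring $B^X$ of $B$-valued functions on $X$. We set $D(R)=[B^X:L]$. Then
\begin{equation}\label{D}
D(R)=\delta(R)+\frac{m-r}2 .
\end{equation}
Indeed, $L$ has index $\delta(R)$ in $\bar R\otimes_AB$. The values on $X_i$ of the basis $1,t_i,\dots,t_i^{m_i-1}$ form a Vandermonde matrix, whose determinant has valuation $(m_i-1)/2$.

Let $P^+$ and $P^-$ be the modules of symmetric and of skew-symmetric $B$-valued functions on $X\times X$ that vanish on the diagonal. Both are free of rank $\binom m2$. For $a\in L$ define
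$$u_a(p,q)=a(p)-a(q).$$
Let $J_2(R)\subset P^+$ be the $B$-span of all products $u_au_b$, and let $J_3(R)\subset P^-$ be the $B$-span of all products $u_au_bu_c$, where $a,b,c\in L$.

\begin{prop}\label{formula}
For every order $R$,
$$[P^+:J_2(R)]=mD(R),\qquad \ell(R)=[P^-:J_3(R)]-(m-1)D(R).$$
\end{prop}

\begin{proof}
View $U=L\otimes_BL$ as a ring of functions on $X\times X$. Let $J$ be the ideal of its elements vanishing on the diagonal. Then
$$J/J^2=\Omega_{L/B}=\Omega_{R/A}\otimes_AB,$$
so $\ell(R)=|J/J^2|$. Superscripts $+$ and $-$ will denote symmetric and skew-symmetric parts.

We have $J^-=U^-\cong\bigwedge^2L$, and so $[P^-:J^-]=(m-1)D(R)$. The module $U^+\cong\operatorname{Sym}^2L$ has index $(m+1)D(R)$ in the module of all symmetric functions. Restriction to the diagonal maps the latter module onto $B^X$ with kernel $P^+$, and it maps $U^+$ onto $L$ with kernel $J^+$. Hence $[P^+:J^+]=mD(R)$.

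The identity
$$a\otimes b+b\otimes a=ab\otimes1+1\otimes ab-u_au_b$$
shows that every element of $U^+$ is the sum of some $c\otimes1+1\otimes c$ and an element of $J_2(R)$. Such a sum vanishes on the diagonal only if $c=0$. Thus $J^+=J_2(R)$, and the first formula follows.

The functions $u_a$ generate the ideal $J$, so $J^2=\sum_au_aJ$. The symmetric part of $J^2$ contains $J_2(R)$, hence it equals $J^+$. Its skew-symmetric part is $\sum_au_aJ^+=J_3(R)$. Therefore $J/J^2\cong J^-/J_3(R)$, which gives the second formula.
\end{proof}

\section{The proof of Theorem \ref{proj}}\label{pf-proj}

The proof rests on two lemmas, both valid for an arbitrary order $R$.

We say that $y\in R$ {\bf separates the sheets} if $y(p)\ne y(q)$ for $p\ne q$. This happens exactly when $A[y]$ has rank $m$, that is, when $A[y]$ is an order. Then $1,y,\dots,y^{m-1}$ is a basis of $A[y]$, and the Vandermonde determinant gives
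\begin{equation}\label{vdm}
D(A[y])=\sum_{\{p,q\},\ p\ne q}v\bigl(y(p)-y(q)\bigr)=[P^-:u_yP^+].
\end{equation}

\begin{lem}\label{key}
If $y\in R$ separates the sheets, then $\ell(R)\le D(R)+D(A[y])$.
\end{lem}

\begin{proof}
Since $J_3(R)\supset u_yJ_2(R)$, Proposition \ref{formula} and \eqref{vdm} give
$$[P^-:J_3(R)]\le[P^-:u_yP^+]+[P^+:J_2(R)]=D(A[y])+mD(R).$$
Subtract $(m-1)D(R)$ and use Proposition \ref{formula} again.
\end{proof}

For distinct sheets $p,q$ we put
$$\gamma(p,q)=\min_{f\in R}v\bigl(f(p)-f(q)\bigr),\qquad \Gamma(R)=\sum_{p\ne q}\gamma(p,q),$$
where the sum is over ordered pairs. These contact orders are classical in the theory of generic projections and Lipschitz saturation (see \cite{GST}).

If $R=A[y_1,\dots,y_n]$, then $f(p)-f(q)$ lies in the ideal of $B$ generated by the differences $y_i(p)-y_i(q)$. So the minimum is attained on one of the generators. A generic $\C$-linear combination $y$ of the generators attains it for all pairs at once. For such $y$, \eqref{vdm} and \eqref{D} give
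\begin{equation}\label{gen}
\Gamma(R)=2D(A[y])=2\delta(A[y])+m-r .
\end{equation}

\begin{lem}\label{contact}
$\Gamma(R)\le m\,\delta(R)+m-r$.
\end{lem}

\begin{proof}
Fix $i$. Let $R_i$ be the image of $R$ in $\C\{t_i\}$, and let $\delta_i$ be its codimension.

We first consider pairs of sheets in $X_i$. Let $\Sigma$ be the set of exponents that occur with non-zero coefficient in at least one element of $R_i$. Let $G$ be the complement of $\Sigma$ in the non-negative integers. Then $0\in\Sigma$ and $\#G\le\delta_i$. For $j\ge0$ let $g_j$ be the greatest common divisor of $m_i$ and all elements of $\Sigma\cap[0,j]$.

Let $p,q\in X_i$ correspond to the roots of unity $\zeta$ and $\zeta\eta$, where $\eta\ne1$. Then $m_i\gamma(p,q)$ is equal to
$$\beta(\eta)=\min\{j\in\Sigma:\ \eta^j\ne1\}.$$
We have $\beta(\eta)>j$ if and only if $\eta^{g_j}=1$. Hence
\begin{equation}\label{gcd}
\sum_{p,q\in X_i,\ p\ne q}\gamma(p,q)=\sum_{\eta\ne1}\beta(\eta)=\sum_{j\ge0}(g_j-1).
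\end{equation}
The term $j=0$ is $m_i-1$. The terms with $j\in G$ contribute at most $(m_i-1)\#G$.

Let now $j\in\Sigma$, $j>0$. Then $g_j$ divides $j$, so the $g_j-1$ numbers $j-1,\dots,j-g_j+1$ are positive and not divisible by $g_j$. By the definition of $g_j$ they belong to $G$. They lie between $j$ and the preceding element of $\Sigma$, so different $j$ give disjoint sets. Thus these terms contribute at most $\#G$. Altogether
\begin{equation}\label{same}
\sum_{p,q\in X_i,\ p\ne q}\gamma(p,q)\le m_i-1+m_i\delta_i .
\end{equation}

Next we consider pairs on different branches. Let $\mathfrak p_i$ be the kernel of $R\to R_i$. For $j\ne i$ let $\nu_{ij}$ be the least order in $t_j$ of an element of $\mathfrak p_i$. The kernel of the surjection $\bar R/R\to\C\{t_i\}/R_i$ is $\bigl(\prod_{j\ne i}\C\{t_j\}\bigr)/\mathfrak p_i$. Therefore
\begin{equation}\label{star}
\delta_i+\sum_{j\ne i}\nu_{ij}\le\delta(R).
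\end{equation}
Take $f\in\mathfrak p_i$ of order $\nu_{ij}$ in $t_j$. For $p\in X_i$ and $q\in X_j$ we have $f(p)=0$, so $\gamma(p,q)\le v(f(q))=\nu_{ij}/m_j$. Hence the pairs in $X_i\times X_j$ contribute at most $m_i\nu_{ij}$. Together with \eqref{same} and \eqref{star} this gives
$$\sum_{p\in X_i}\ \sum_{q\in X,\ q\ne p}\gamma(p,q)\le m_i-1+m_i\,\delta(R).$$
It remains to sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Write the map as $(x,y)$. After a linear change of coordinates in $\C^2$, the function $x$ vanishes identically on no branch of $C$. So the local ring $R$ of $C$ is an order. The local ring of $C'$ is $A[y]$, and $y$ separates the sheets because the map is generically one-to-one. By Lemma \ref{key} and \eqref{D},
$$\ell(R)\le\delta(C)+\delta(C')+m-r.$$
Lemma \ref{h-l} turns this into \eqref{proj1}.

If $x$ is a generic linear form, then $m=\mult(C)$. The coordinates of $\C^N$ generate $R$ as an $A$-algebra, so \eqref{gen} holds for a generic linear form $y$. Now \eqref{proj2} is Lemma \ref{contact}.
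\end{proof}

\section{The proof of Theorem \ref{main}}\label{pf-main}

Inequality \eqref{bound} follows at once from Theorem \ref{proj}, and it is trivially true for a smooth curve. In this section we find the cases of equality. For an order $R$ put
$$\varepsilon(R)=\frac{m+2}2\,\delta(R)+m-r-\ell(R).$$

\begin{lem}\label{scale}
If $S$ is an order and $R=A+xS$, then $\delta(R)=\delta(S)+m-1$ and $\varepsilon(R)=\varepsilon(S)$.
\end{lem}

\begin{proof}
Since $1\notin xS$, we can write $S=A\oplus V$ with $V$ free of rank $m-1$. Then $R=A\oplus xV$, which gives the first equality. As $u_a=0$ for $a\in B$, we have $J_3(R)=x^3J_3(S)$. By Proposition \ref{formula},
$$\ell(R)-\ell(S)=3\binom m2-(m-1)^2=\frac{m+2}2\,(m-1).\qedhere$$
\end{proof}

\begin{lem}\label{equal}
An order $R$ satisfies $\varepsilon(R)=0$ if and only if $R=A+x^k\bar R$ for some $k\ge0$.
\end{lem}

\begin{proof}
We have $\ell(\bar R)=m-r$, so $\varepsilon(\bar R)=0$. Since $A+x^{k+1}\bar R=A+x(A+x^k\bar R)$, the ``if'' part follows from Lemma \ref{scale}.

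We prove the converse by induction on $\delta(R)$. The case $\delta(R)=0$ is clear. Let $\varepsilon(R)=0$ and $\delta(R)>0$. Then $m\ge2$.

Write $R$ as a product of local rings $R_\alpha$ of curves $C_\alpha$. Let $R_\alpha$ have rank $n_\alpha$ over $A$, and let $C_\alpha$ have $r_\alpha$ branches. By Lemma \ref{h-l} and inequality \eqref{bound} for $C_\alpha$,
$$\ell(R_\alpha)=h(C_\alpha)+n_\alpha-1\le\frac{\mult(C_\alpha)+2}2\,\delta(C_\alpha)+n_\alpha-r_\alpha .$$
Summing over $\alpha$ we get
$$0=\varepsilon(R)\ge\frac12\sum_\alpha\bigl(m-\mult(C_\alpha)\bigr)\delta(C_\alpha).$$
Here $\mult(C_\alpha)\le n_\alpha\le m$ for all $\alpha$, and $\delta(C_\alpha)>0$ for some $\alpha$. For this $\alpha$ we must have $\mult(C_\alpha)=m$. So $R$ is local and $x$ is transversal, that is, $\fm\subset x\bar R$.

Let $S\subset\bar R$ be the $A$-algebra generated by $x^{-1}\fm$, and put $\tilde R=A+xS$. (This ring appears in \cite[Section 6]{B}.) Both are orders containing $R$. Contact orders can be computed on generators. So those of $S$ are smaller by $1$ than those of $R$, and those of $\tilde R$ are equal to those of $R$. In particular $\Gamma(\tilde R)=\Gamma(R)$. Using Lemma \ref{key} and \eqref{gen} for $R$, and Lemma \ref{contact} for $\tilde R$, we obtain
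$$\frac{m+2}2\,\delta(R)+m-r=\ell(R)\le D(R)+\frac12\Gamma(\tilde R)\le\delta(R)+\frac m2\,\delta(\tilde R)+m-r .$$
Thus $\delta(R)\le\delta(\tilde R)$, and therefore $R=\tilde R=A+xS$. By Lemma \ref{scale}, $\varepsilon(S)=0$ and $\delta(S)<\delta(R)$. The induction hypothesis gives $S=A+x^k\bar R$, and so $R=A+x^{k+1}\bar R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the equivalences. By \eqref{bound}, (1) implies (2).

Assume (2) and choose a transversal $x$. By Lemma \ref{h-l} the local ring $R$ of $C$ has $\varepsilon(R)=0$. By Lemma \ref{equal}, $R=A+x^k\bar R$, and $k\ge1$ because $C$ is singular. This is (3).

Assume (3), so that $R=A+x^k\bar R$ with $k\ge1$. Then $x$ is transversal, and (2) holds by Lemmas \ref{equal} and \ref{h-l}. The ring $R$ is generated by $x$ and the elements that equal $t_i^{km_i+a}$ on the $i$-th branch and $0$ on the others, where $0\le a<m_i$. These generators are eigenvectors of the derivation $\sum_i m_i^{-1}t_i\,d/dt_i$, with eigenvalues $1$ and $k+a/m_i$. If we embed $C$ by means of them, Lemma \ref{qh} applies and gives (1).
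\end{proof}

\begin{proof}[Proof of Corollary \ref{delta}]
For a transversal $x$ we have $R\subset A+x\bar R$. Hence $\delta\ge m-1$, with equality if and only if $R=A+x\bar R$. Substitute $m\le\delta+1$ in Theorem \ref{main}.
\end{proof}

\section{The proof of Theorem \ref{emb}}\label{pf-emb}

Here we estimate $\ell(R)$ by adding one sheet at a time.

\begin{lem}\label{onebyone}
If an order $R$ is generated as an $A$-algebra by $y_1,\dots,y_n$, then $\ell(R)\le(n+1)D(R)$.
\end{lem}

\begin{proof}
For a non-empty subset $Y\subset X$ let $L_Y$ be the image of $L$ in $B^Y$. Put $D_Y=[B^Y:L_Y]$ and $\Omega_Y=\Omega_{L_Y/B}$. We show by induction that $|\Omega_Y|\le(n+1)D_Y$. The case $Y=X$ is the lemma. If $Y$ has one element, then $L_Y=B$ and both sides are zero.

Let $Y=Y'\sqcup\{p\}$. The kernel of $L_Y\to L_{Y'}$ is $Bf$, where $f$ vanishes on $Y'$ and $b=f(p)\ne0$. We have $D_Y=D_{Y'}+v(b)$ and $f^2=bf$. If $g\in L_Y$ and $g(p)=0$, then $fg=0$, so $g\,df=-f\,dg$. Hence the kernel of the surjection $\Omega_Y\to\Omega_{Y'}$ is
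$$f\Omega_Y+L_Y\,df=f\Omega_Y+B\,df .$$

Put $g_i=y_i-y_i(p)$. Since $fL_Y=Bf$, the $B$-module $f\Omega_Y$ is generated by the $n$ elements $f\,dg_i$. They are annihilated by $b$, because
$$bf\,dg_i=f^2dg_i=-fg_i\,df=0.$$
Moreover $b\,df=d(f^2)=2f\,df\in f\Omega_Y$. Therefore $|\Omega_Y|\le|\Omega_{Y'}|+(n+1)v(b)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
Embed $C$ in $(\C^e,0)$ and choose linear coordinates $x,y_1,\dots,y_{e-1}$ with $x$ transversal. Lemmas \ref{h-l} and \ref{onebyone} and formula \eqref{D} give
$$h(C)\le e\Bigl(\delta+\frac{m-r}2\Bigr)-m+1 .$$
This is the first inequality. The second follows from $e\ge2$ and $m-r\le m-1\le\delta$.
\end{proof}

\section{Parameterized curves in a symplectic space}\label{sympl}

In this section $f:(\C,0)\to(\C^{2n},0)$ is a generically one-to-one holomorphic germ with image $C$, and $\omega$ is a symplectic form on $(\C^{2n},0)$. Then $m$ is the least positive element of the semigroup of $f$, and $\delta$ is the number of its gaps.

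The {\bf symplectic multiplicity} $\mu_{sympl}(f)$ is the codimension of the symplectic orbit of $f$ in its $\mathcal A$-orbit \cite{IJ,DJZ2}, computed on tangent spaces. The tangent space to the $\mathcal A$-orbit consists of the fields $g\,df/dt+V\circ f$, where the function $g$ and the vector field $V$ vanish at $0$. The tangent space to the symplectic orbit is obtained by requiring $V$ to be Hamiltonian.

\begin{thm}
We have
$$\mu_{sympl}(f)\le h(C)\le\frac{(m+2)\,\delta}2 .$$
The first inequality is an equality if $C$ lies in a smooth Lagrangian submanifold. In particular $\mu_{sympl}(f)=k(m-1)(m+2)/2$ for the curve
$$t\mapsto(t^m,t^{km+1},\dots,t^{km+m-1},0,\dots,0)$$
placed in a Lagrangian subspace, so the bound is attained for every $m\ge2$ and $k\ge1$.
\end{thm}

\begin{proof}
Let $\Theta$ be the space of vector fields vanishing at $0$. Let $\Theta_H\subset\Theta$ consist of the Hamiltonian fields. Let $\Theta_f\subset\Theta$ consist of the fields $V$ such that $V\circ f=g\,df/dt$ for some $g$ with $g(0)=0$. Then
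$$\mu_{sympl}(f)=\dim\Theta/(\Theta_H+\Theta_f).$$

The map $V\mapsto[i_V\omega]$ sends $\Theta$ onto $\cH(C)=\Lambda^1/(I\Lambda^1+d\Lambda^0)$, because constant $1$-forms are exact. Its kernel is the sum of $\Theta_H$ and the space of fields with coefficients in $I$. The latter space lies in $\Theta_f$. So $\mu_{sympl}(f)$ is the codimension in $\cH(C)$ of the image of $\Theta_f$. This proves the first inequality, and the second is \eqref{bound}.

Suppose that $\omega=\sum dp_i\wedge dq_i$ and $p_1,\dots,p_n\in I$. For $V\in\Theta_f$ we have $V(p_i)\in I$. Hence
$$i_V\omega=\sum_i\bigl(V(p_i)\,dq_i-V(q_i)\,dp_i\bigr)\in\mathcal A^1_0,$$
and the image of $\Theta_f$ is zero. The last assertion now follows from Theorem \ref{main}.
\end{proof}

Finally, let $f$ be the monomial curve with the semigroup generated by relatively prime integers $\lambda_1<\dots<\lambda_s$. Put $d_i=\gcd(\lambda_1,\dots,\lambda_i)$ and take $x=t^{\lambda_1}$. In \eqref{gcd} there are $d_{i-1}-d_i$ roots $\eta$ with $\beta(\eta)=\lambda_i$. So \eqref{gen} and \eqref{proj1} give a bound in terms of the semigroup:
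\begin{equation}\label{semi}
\dim\cZ(C)\le\delta+\frac12\sum_{i=2}^s(d_{i-1}-d_i)(\lambda_i-1).
\end{equation}
Table \ref{tab} compares our bounds with some dimensions computed earlier. Inequality \eqref{semi} is an equality in each of these cases, including all three semigroups treated in \cite{D}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
semigroup & $\delta$ & bound \eqref{semi} & bound \eqref{bound} & $\dim\cZ(C)$\\ \hline
$(2,2k+1)$ & $k$ & $2k$ & $2k$ & $2k$ \ \cite{DJZ2}\\ \hline
$(3,4,5)$ & $2$ & $5$ & $5$ & $5$ \ \cite{D}\\ \hline
$(3,5,7)$ & $3$ & $7$ & $15/2$ & $7$ \ \cite{D}\\ \hline
$(3,7,8)$ & $4$ & $10$ & $10$ & $10$ \ \cite{D}\\ \hline
$(4,5,6,7)$ & $3$ & $9$ & $9$ & $9$ \ \cite{LDW}\\ \hline
\end{tabular}
\end{center}
\caption{Bounds and known dimensions for monomial curves.}\label{tab}
\end{table}

\end{document}
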